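\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pa}{\mathbf{PA}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\gb}{\mathbf{GB}}
\newcommand{\aca}{\mathbf{ACA}_0}
\newcommand{\rca}{\mathbf{RCA}_0}
\newcommand{\isigma}{\mathbf{I\Sigma}}
\newcommand{\idelta}{\mathbf{I\Delta}_0}
\newcommand{\feps}{F_{\varepsilon_0}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\tar}{\operatorname{Tar}}
\newcommand{\sat}{\operatorname{Sat}}
\newcommand{\slow}{\operatorname{Slow}}
\newcommand{\step}{\operatorname{Step}}
\newcommand{\prf}{\operatorname{Prf}}
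\newcommand{\pr}{\operatorname{Pr}}
\newcommand{\rfn}{\operatorname{Rfn}}
\newcommand{\gr}{\operatorname{GR}}
\newcommand{\hier}{\operatorname{Hier}}
\newcommand{\lev}{\operatorname{Lev}}
\newcommand{\sj}{\operatorname{SJ}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{Finite axiomatization without speed-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The familiar finitely axiomatized conservative extensions of Peano Arithmetic ($\pa$) and Zermelo--Fraenkel set theory ($\zf$) shorten proofs by a tower of exponentials. We show that this can be avoided: a ``slow'' global reflection principle yields finitely axiomatized extensions of $\pa$ and $\zf$ with polynomial time proof translations in both directions. In general, a sequential theory has such an extension if and only if it is polynomially equivalent to a theory given by finitely many schemes. By changing the clock we realize any time constructible speed-up, up to polynomials. For $\pa$, an extension without speed-up can be found between $\rca$ and $\aca$.
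\end{abstract}

\maketitle

By results of Kleene \cite{kleene52} and of Craig and Vaught \cite{craig58}, any recursively axiomatized theory with a finite language and no finite models has a conservative extension with finitely many axioms. The best known finitely axiomatized conservative extensions of $\pa$ and $\zf$ are $\aca$ and G\"odel--Bernays class theory $\gb$. Neither preserves the length of proofs. Put
\begin{equation*}
2_0:=0,\qquad 2_{x+1}:=2^{2_x}.
\end{equation*}
Pudl\'ak \cite{pudlak85} and Solovay have shown that there are sentences with $\gb$-proofs of length polynomial in $n$ whose shortest $\zf$-proofs have at least $2_n$ symbols, and that the same holds for $\aca$ over $\pa$ (see \cite{pudlak98}). The reason is that the extension has a truth predicate for all formulas in a definable cut, and thus proves the consistency of the base theory on a cut.

This behaviour is very stable. Fischer \cite{fischer14} finds it in compositional theories of truth, and \L{}e\l{}yk and Wcis\l{}o \cite[Theorem 32]{lelyk19} establish it for a general class of finitely axiomatizable truth theories over $\pa$. Enayat, \L{}e\l{}yk and Wcis\l{}o \cite{enayat20} show that several canonical truth theories have no more than polynomial speed-up over $\pa$. However, those theories keep the infinitely many induction axioms, and the speed-up returns when the base theory is finitely axiomatized. This leaves the following question:
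\begin{equation*}
\parbox{10.5cm}{Does every finitely axiomatized conservative extension of $\pa$, or of $\zf$, have superpolynomial speed-up?}
\end{equation*}
We do not claim to be the first to ask it, but we know of no previous answer. We will show that the answer is negative, even if the extension is required to be as efficient as the base theory. Call a theory $T$ \emph{polynomially equivalent} to $U$ if, for sentences in the language of $U$, proofs in either theory can be translated into proofs in the other in polynomial time. Such a $T$ is in particular a conservative extension of $U$.

Our approach comes from Freund's work on slow reflection \cite{freund17}, which builds on the slow consistency statement of S.-D.~Friedman, Rathjen and Weiermann \cite{friedman13}. Freund considers the principles
\begin{equation}\label{eq:freund}
\forall_x(\feps(x)\!\downarrow\,\rightarrow\operatorname{RFN}_{\isigma_{x+1}}(\Pi_n)).
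\end{equation}
The guard $\feps(x)\!\downarrow$ is provable for each numeral, so that no standard instance of reflection is lost. Nevertheless (\ref{eq:freund}) is weak, because one can pass to an initial segment in which the clock $\feps$ stops at some argument, and there a single instance of reflection is enough. We apply this idea to reflection with a truth predicate. Given a new symbol $S$, let $\gr(x)$ say that $S$ obeys Tarski's conditions for formulas of depth at most $x$ and satisfies all sentences that have $U$-proofs of length at most $x$. No guard in the language of $U$ can make this principle conservative (see Proposition \ref{prop:guard}). We therefore run the clock inside a second new predicate $J$. Over a finite fragment $B$ of $U$ we set
\begin{equation*}
U^\diamond:=B+J(0)+\forall_y(J(y)\rightarrow J(y+1))+\forall_{x,y}(J(y)\land 2_x\leq y\rightarrow\gr(x)).
\end{equation*}
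The tower function has just the right rate of growth. A proof of length polynomial in $n$ can establish $J(2_n)$, while a proof of length $n$ remains correct if $J$ is cut off at $2_{cn}$, for a constant $c$. From this we deduce our main result (Corollary \ref{cor:main}):
\begin{equation}\label{eq:main}
\parbox{10.5cm}{If $U$ is sequential and axiomatized by finitely many schemes then the finitely axiomatized theory $U^\diamond$ is polynomially equivalent to $U$.}
\end{equation}
This covers $\pa$, $\zf$ and $\zfc$. It is also as general as possible. By Theorem \ref{thm:characterization}, a sequential theory has a polynomially equivalent extension by finitely many predicates and axioms precisely if it is polynomially equivalent to a schematic theory in its own language. Proposition \ref{prop:tb} shows that this condition can fail. In Theorem~\ref{thm:spectrum} we vary the clock, to obtain finitely axiomatized conservative extensions with prescribed speed-up, for example with exponential speed-up and no more. In the last section we slow down the Turing jump. This gives a $\Pi^1_2$-sentence $\sj$ with
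\begin{equation}\label{eq:second-order}
\rca\subseteq\rca+\sj\subseteq\aca
\end{equation}
such that $\rca+\sj$ is polynomially equivalent to $\pa$.

Let us indicate the origin of the other ingredients. Short truth definitions and short proofs of finite reflection are due to Pudl\'ak \cite{pudlak86}, and the shortening of cuts to Solovay. The observation that an inductive predicate behaves like a bounded one in all short proofs goes back to Parikh's almost consistent theories \cite{parikh71}. Our treatment of it resembles the bounding lemma of Buchholz and Wainer \cite{buchholz87}. An auxiliary predicate for a cut also appears in the simulation result of \cite{kolodziejczyk20}. As in \cite{enayat20}, we obtain short proofs by formalizing an inefficient transformation and reflecting on its result. The scheme in Theorem \ref{thm:characterization} is a variant of the one used by Vaught \cite{vaught67}. Finally, Freund and Pakhomov \cite{freund20} have already connected slow reflection with proof length: they give polynomial $\pa$-proofs of the finite consistency statements for $\pa$ plus slow $\Pi_2$-reflection. That extension is neither conservative nor finitely axiomatizable.

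\section{Eliminating a Slow Cut}\label{sect:cut}

Languages are finite and relational and contain equality. Function symbols and binary numerals are abbreviations, which can be introduced into proofs and eliminated from them in polynomial time. A theory is a set of sentences that is decidable in polynomial time. Proofs are sequences of formulas in a Hilbert calculus for $\neg,\land,\lor,\rightarrow,\forall,\exists$, with finitely many logical schemes, modus ponens and generalization. The length $|\cdot|$ of a formula or proof is its number of symbols, where indices of variables are written in binary. We write
\begin{equation*}
U\vdash_*\varphi_n
\end{equation*}
if a $U$-proof of $\varphi_n$ can be computed in time polynomial in $n$, given any further data of length at most $n$ on which $\varphi_n$ depends. If a relation symbol does not occur in the non-logical axioms then a formula can be substituted for it throughout a proof, in polynomial time. We will use this without comment.

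\begin{definition}\label{def:sequential}
A theory is sequential if it proves a finite set $B$ of sentences with the following properties:
\begin{enumerate}[label=(\roman*)]
\item There is a definable class $N$, with definable arithmetical operations, on which $B$ proves $\idelta+\Omega_1$.
\item Provably in $B$, there is a non-empty definable class of ``assignments'' $s$, with a definable value $s(i)$ for each $i\in N$. For any assignment $s$, any $i\in N$ and any object $a$ there is an assignment $s'\sim_i s$ with $s'(i)=a$. Here $s'\sim_i s$ means that $s'(j)=s(j)$ holds for all $j\in N$ other than $i$.
\end{enumerate}
\end{definition}

The usual definition (see \cite{pudlak85,hajek93}) asks for Robinson arithmetic and for lists that can be prolonged by an arbitrary object. It implies ours. For (i) one shortens the numbers as in \cite[Section V.5]{hajek93}. For (ii) one takes those lists of pairs $\langle i,a\rangle$ in which each $i$ has either a last occurrence, which determines the value, or no occurrence, in which case the value is $0$. In $\pa$ and $\zf$ one can of course use the natural numbers and finite sequences.

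From now on we fix $B$, formalize syntax in $N$, and let $x,y,z,h$ range over $N$. Polynomial time relations are represented in the standard way, so that $B$-proofs of their true instances can be found in polynomial time. The graphs of $2^x$ and $2_x$ are bounded formulas, for which $B$ proves the recursion equations and strict monotonicity. The formula $2_x\leq y$ includes the assertion that $2_x$ is defined. Put
\begin{equation*}
\ind(J):\equiv J(0)\land\forall_y(J(y)\rightarrow J(y+1)).
\end{equation*}
Going through $n$ steps we get $B+\ind(J)\vdash_*J(n)$. We refer to this as \emph{induction up to $n$}. It needs no induction axioms and thus applies to arbitrary formulas.

The next three lemmas are known. The first one allows us to iterate a definition without an exponential increase in length.

\begin{lemma}[Ferrante and Rackoff, Solovay; see {\cite[Section 3]{pudlak98}}]\label{lem:iterate}
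Let $\theta_0(\vec v)$ be a formula, and let $\Psi(X;\vec v)$ be a formula with an additional relation symbol $X$ of matching arity. Then there are formulas $\theta_n(\vec v)$ with
\begin{equation*}
B\vdash_*\forall_{\vec v}(\theta_{n+1}(\vec v)\leftrightarrow\Psi(\theta_n;\vec v)).
\end{equation*}
\end{lemma}

We include proofs of the other two, as we depend on their precise form.

\begin{lemma}[Solovay; cf.\ {\cite[Section 3]{pudlak98}}]\label{lem:tower}
We have
\begin{equation*}
B+\ind(J)\vdash_*\exists_y(2_n=y\land J(y)).
\end{equation*}
In particular $B\vdash_*\exists_y\,2_n=y$.
\end{lemma}
\begin{proof}
Starting with $J_0:\equiv J$, use Lemma \ref{lem:iterate} to get formulas with
\begin{equation*}
J_{k+1}(x)\leftrightarrow\exists_z(2^x=z\land\forall_y(J_k(y)\rightarrow J_k(y+z))).
\end{equation*}
From $\ind(J_k)$ we obtain $\ind(J_{k+1})$, using $2^0=1$ and $2^{x+1}=2^x+2^x$. Taking $y=0$ we also see that $J_{k+1}(x)$ implies the existence of $2^x$ and $J_k(2^x)$. These arguments are substitution instances of a fixed proof. So we can derive $J_n(2_0)$, then $J_{n-1}(2_1)$, and after $n$ steps $J_0(2_n)$. For the second claim substitute $N$ for $J$.
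\end{proof}

Let $L$ be any language that includes the language of $B$, and let $X$ be a new binary relation symbol. Write $\Phi(X;\psi,s)$ for the right side of Tarski's condition for the $L$-formula $\psi$ and the assignment $s$. Thus $\Phi$ distinguishes finitely many cases. For example it asserts $R(s(i),s(j))$ if $\psi$ is $R(v_i,v_j)$, it asserts $\neg X(\chi,s)$ if $\psi$ is $\neg\chi$, and it asserts $\forall_{s'\sim_i s}X(\chi,s')$ if $\psi$ is $\forall_{v_i}\chi$. Atomic formulas have depth zero. We set
\begin{equation*}
\tar(X,x):\equiv\forall_{\psi,s}(\text{``$\psi$ an $L$-formula of depth $\leq x$''}\rightarrow(X(\psi,s)\leftrightarrow\Phi(X;\psi,s))).
\end{equation*}

\begin{lemma}[cf.\ \cite{pudlak86}]\label{lem:truth}
The following holds:
\begin{enumerate}[label=(\alph*)]
\item There are $L$-formulas $\sat_n$ with $B\vdash_*\tar(\sat_n,n)$.
\item We have $B\vdash_*$ ``for all $x\leq n$, if $\tar(X,x)$ and $\tar(Y,x)$ then $X$ and $Y$ agree on formulas of depth at most $x$''.
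\item We have $B+\tar(X,n)\vdash_*$ ``all formulas $\psi$ of depth at most $n$ satisfy coincidence and substitution''. Coincidence says that $X(\psi,s)$ only depends on the values of $s$ at the free variables of $\psi$. Substitution says that $X(\psi[v_j/v_i],s)$ is equivalent to $X(\psi,s')$ whenever $v_j$ is free for $v_i$ in $\psi$ and we have $s'\sim_i s$ with $s'(i)=s(j)$.
\item If $\psi$ is an $L$-formula with $|\psi|\leq n$ and free variables $v_{i_1},\dots,v_{i_k}$ then
\begin{equation*}
B+\tar(X,n)\vdash_*\textstyle\bigwedge_{l\leq k}s(i_l)=v_{i_l}\rightarrow(X(\code\psi,s)\leftrightarrow\psi).
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\sat_0$ be $\Phi$ applied to the empty relation, and arrange that $\sat_{k+1}$ is equivalent to $\Phi(\sat_k)$. The formula $\Phi$ consults its argument on immediate subformulas only. This gives $\tar(\sat_0,0)$. If we have $\tar(X,x)$ and $Y$ is equivalent to $\Phi(X)$ then $X$ and $Y$ agree up to depth $x$. Hence $\Phi(X)$ and $\Phi(Y)$ agree up to depth $x+1$, which yields $\tar(Y,x+1)$. It remains to apply this fixed argument $n$ times.

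(b) and (c) are proved by induction up to $n$ on the depth. The induction steps are the usual ones, where Definition \ref{def:sequential}(ii) supplies the modified assignments in the case of a quantifier.

(d) We prove the equivalence for all subformulas of $\psi$, beginning with the atomic ones. Each of the at most $n$ steps uses one of Tarski's conditions, some true polynomial time facts about codes and indices, and possibly Definition \ref{def:sequential}(ii).
\end{proof}

We can now describe the general form of our slow principles.

\begin{definition}
Let $\gamma(x)$ be an $L$-formula with no further free variables, and let $J$ be a unary relation symbol outside of $L$. We put
\begin{align*}
G(u)&:\equiv\forall_x(u\in N\land 2_x\leq u\rightarrow\gamma(x)),\\
\slow(\gamma)&:\equiv\ind(J)\land\forall_u(J(u)\rightarrow G(u)).
\end{align*}
\end{definition}

Lemma \ref{lem:tower} immediately gives
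\begin{equation}\label{eq:instances}
B+\slow(\gamma)\vdash_*\gamma(n).
\end{equation}
The rest of this section establishes a converse: a proof of length $n$ cannot extract more than linearly many instances of $\gamma$.

For this we use a Tait calculus (see \cite{schwichtenberg77}). Sequents are finite sets of formulas in negation normal form, and free and bound variables come from separate supplies. The axioms are the sequents that contain an atomic formula and its negation. Equality is treated like any other relation. Write $\step(u,v)$ for $u=v\lor(u\in N\land v=u+1)$. To the rules for $\land,\lor,\forall,\exists$ and cut we add
\begin{equation*}
\frac{\Delta,u=0}{\Delta,J(u)}\ (J_0)\qquad
\frac{\Delta,J(u)\quad\ \Delta,\step(u,v)}{\Delta,J(v)}\ (J_1)\qquad
\frac{\Delta,J(u)\quad\ \Delta,\neg G(u)}{\Delta}\ (J_2).
\end{equation*}
Here $u=0$, $\step(u,v)$ and $\neg G(u)$ stand for fixed $L$-formulas in negation normal form. The rule $(J_2)$ does not count as a cut. Let $\beta$ be the conjunction of $B$ with the equality axioms for $L$. For an $L$-sentence $\varphi$ we write $\varphi^*$ for the negation normal form of $\beta\rightarrow\varphi$, with bound variables renamed as required.

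\begin{lemma}\label{lem:cut-free}
For each sufficiently large constant $c$ the following holds. Given a proof of length at most $n$ of an $L$-sentence $\varphi$ in $B+\slow(\gamma)$, we have
\begin{equation*}
B\vdash_*\exists_y(2_{cn}=y\land\text{``$\varphi^*$ has a cut-free derivation of height $\leq y$''}).
\end{equation*}
\end{lemma}
\begin{proof}
Applying the three new rules to sequents of the form $\Delta,\psi,\neg\psi$ we derive
\begin{equation*}
u\neq0,J(u)\qquad\text{and}\qquad\neg J(u),\neg\step(u,v),J(v)\qquad\text{and}\qquad\neg J(u),G(u).
\end{equation*}
Over $\beta$ these imply $\slow(\gamma)$ as well as the equality axiom for $J$. So the usual embedding of the Hilbert calculus turns a proof of $\varphi$ with length at most $x$ into a derivation of $\varphi^*$ whose cut formulas have depth $O(x)$.

The standard proof of cut elimination applies to the extended calculus. The new rules are preserved under weakening and under substitution of free variables. They have no compound principal formulas, so that inversion for $\land$ and $\forall$ and the reduction of compound cuts are unaffected. To reduce a cut between $\Delta,A$ and $\Delta,\neg A$ with atomic $A$, one removes $\neg A$ from the derivation of the second sequent. This is possible because $\neg A$ is not principal in any rule, even if $A$ is $J(u)$. An axiom that is destroyed in the process contains $A$, and can be replaced by a weakening of the derivation of $\Delta,A$.

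As for pure logic (cf.\ \cite[Section V.5]{hajek93}), the embedding and the operation that lowers the cut rank by one are elementary functions, whose correctness is provable in $\idelta+\exp$. Each of them increases codes by at most a fixed number of exponentials, and we need $O(x)$ applications. For large $c$ all intermediate derivations thus have codes below $2_{cx}$. By bounded induction $\idelta+\exp$ proves $\forall_y\pi(y)$, where $\pi(y)$ is the following statement:
\begin{equation*}
\parbox{10.5cm}{If $2_{cx}=y$ and the $L$-sentence $\varphi$ has a proof of length at most $x$ in $B+\slow(\gamma)$ then $\varphi^*$ has a cut-free derivation with code, and hence height, at most $y$.}
\end{equation*}
All quantifiers in $\pi(y)$ can be bounded. It follows that there is a constant $k$ such that $\idelta+\Omega_1$ proves $\pi(y)$ from the assumption that the $k$-fold exponential of $y$ exists. Otherwise compactness would give a model in which $\pi(y)$ fails while all standard iterated exponentials of $y$ exist, and these would generate an initial segment that satisfies $\idelta+\exp+\neg\pi(y)$.

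So far we have described one fixed $B$-proof. Lemma \ref{lem:tower} provides $B$-proofs that $2_{cn}$ and $2_{cn+k}$ exist, in polynomial time. It remains to add the verification that the given string is a proof of $\varphi$ with length at most $n$, and the computation of $\varphi^*$.
\end{proof}

In a cut-free derivation of $\varphi^*$ the symbol $J$ occurs only positively, which allows us to read it as a bounded interval. Call a sequent \emph{$m$-positive} if it consists of $L$-formulas of depth at most $m$ and of atoms $J(v_i)$. It is \emph{true at $(s,h)$} if it contains an $L$-formula $\psi$ with $X(\psi,s)$ or an atom $J(v_i)$ with $s(i)\in N$ and $s(i)\leq h$. Let $P_m(h)$ be the following formula:
\begin{equation*}
\parbox{10.5cm}{If $G(h)$ holds then any $m$-positive sequent with a cut-free derivation of height at most $h$ is true at $(s,h)$, for all assignments $s$.}
\end{equation*}

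\begin{lemma}\label{lem:sound}
Assume that $m$ bounds the depths of $u=0$, $\step(u,v)$ and $\neg G(u)$. Then we have $B+\tar(X,m)\vdash_*\ind(P_m)$, in time polynomial in $m$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:truth} provides coincidence and substitution. It also shows that $X$ evaluates the three formulas from the statement correctly, for any choice of the free variables $u,v$. Given these facts, the following is a fixed proof with parameter $m$.

An $m$-positive axiom contains an atomic $L$-formula and its negation, because $\neg J(u)$ is excluded. It is thus true at any $(s,h)$. This gives $P_m(0)$.

Now assume $P_m(h)$ and $G(h+1)$, and note that $G(y)$ follows for all $y\leq h+1$. Consider an $m$-positive sequent that is inferred by some rule other than cut, from premises with cut-free derivations of height at most $h$. The premises are $m$-positive as well, so they are true at $(s',h)$ for every $s'$. Suppose that the conclusion is not true at $(s,h+1)$. Then it is not true at $(s,h)$ either, so that the minor formula of each premise must be true at $(s,h)$. We show that this is impossible, writing $s(u)$ for the value of the variable $u$.

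For $(J_0)$ we get $s(u)=0$. For $(J_1)$ we get $s(u)\leq h$ and $\step(s(u),s(v))$, hence $s(v)\leq h+1$. In both cases the principal formula is true at $(s,h+1)$. For $(J_2)$ we get $s(u)\leq h$ and $\neg G(s(u))$, against our assumption. For $\land,\lor$ and $\exists$ the principal formula is true by Tarski's conditions and substitution. Finally, let the principal formula be $\forall_v\psi$, with eigenvariable $u$. As it is false under $s$, some value $a$ for $v$ falsifies $\psi$. Change $s$ into $s'$ by giving the value $a$ to $u$. Since $u$ does not occur in the conclusion, coincidence and substitution show that the premise is not true at $(s',h)$. This is again a contradiction.
\end{proof}

The theory $B$ need not have induction for $P_m$, but Lemma \ref{lem:tower} takes us far enough:

\begin{theorem}\label{thm:elimination}
For each formula $\gamma$ there is a constant $c\geq1$ with the following property. Given a proof of length at most $n$ of an $L$-sentence $\varphi$ in $B+\slow(\gamma)$, we have
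\begin{equation*}
B\vdash_*\forall_{x\leq cn}\gamma(x)\rightarrow\varphi,
\end{equation*}
by a proof in the language $L$.
\end{theorem}
\begin{proof}
Choose $c$ so large that Lemma \ref{lem:cut-free} holds, that $m:=cn$ satisfies the assumption of Lemma \ref{lem:sound}, and that $|\varphi^*|\leq m$. Substitute $\sat_m$ for $X$. By Lemmas \ref{lem:truth}(a) and \ref{lem:sound} we get $B\vdash_*\ind(P_m)$. Substituting $P_m$ for $J$ in Lemma \ref{lem:tower} gives
\begin{equation*}
B\vdash_*\exists_y(2_{cn}=y\land P_m(y)).
\end{equation*}
Argue in $B$, with $y=2_{cn}$, and assume $\forall_{x\leq cn}\gamma(x)$. As the tower function is strictly increasing we obtain $G(y)$. By Lemma \ref{lem:cut-free} the $m$-positive sequent $\{\varphi^*\}$ has a cut-free derivation of height at most $y$. Thus $P_m(y)$ yields $\sat_m(\code{\varphi^*},s)$ for any assignment $s$. Lemma \ref{lem:truth}(d) turns this into $\varphi^*$, and $\varphi$ follows since $\beta$ is available.
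\end{proof}

\section{Slow Global Reflection}\label{sect:reflection}

Let $U$ be a sequential theory with language $L$, and let $B$ be as in Definition~\ref{def:sequential}. In this section $\tar$ and $\sat_n$ refer to $L$. It will be useful to admit proof predicates other than the obvious one. Given a polynomial time relation $\prf(p,\psi)$ we put
\begin{align*}
\pr(x,\psi)&:\equiv\text{``$\psi$ an $L$-sentence''}\land|\psi|\leq x\land\exists_p(|p|\leq x\land\prf(p,\psi)),\\
\rfn(X,x)&:\equiv\forall_\psi(\pr(x,\psi)\rightarrow\forall_sX(\psi,s)).
\end{align*}
Provably in $B$, both $\tar(X,x)$ and $\rfn(X,x)$ are preserved when $x$ decreases.

\begin{definition}\label{def:feasible}
The theory $U$ has feasible reflection with respect to $\prf$ if the following holds:
\begin{enumerate}[label=(\roman*)]
\item From a $U$-proof of a sentence $\psi$ one can compute a $p$ with $\prf(p,\psi)$ in polynomial time.
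\item We have $U\vdash_*\rfn(\sat_n,n)$.
\end{enumerate}
\end{definition}

A \emph{scheme} is a sentence $\sigma(Y)$ which may contain an additional relation symbol~$Y$. Its instances are the universal closures of the formulas $\sigma(\psi)$, in which $Y(\vec u)$ is replaced by $\psi[\vec u/\vec v]$. Here $\vec v$ is a fixed list of variables, $\psi$ may have parameters, and the variables of $\sigma$ do not occur in $\psi$ or $\vec v$. Other conventions about variables lead to polynomially equivalent theories. A theory is \emph{schematic} if it consists of the instances of finitely many schemes. Finitely axiomatized theories are schematic, and so are $\pa$, $\zf$ and $\zfc$. The following is Pudl\'ak's argument for the short provability of finite consistency.

\begin{proposition}[cf.\ \cite{pudlak86}]\label{prop:schematic}
Assume that $V$ is a schematic theory, in a language $L^+\supseteq L$, which is polynomially equivalent to $U$. Then $U$ has feasible reflection with respect to the usual proof predicate of $V$.
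\end{proposition}
\begin{proof}
Condition (i) is part of the assumption. As $\rfn(\sat_n,n)$ is an $L$-sentence, condition (ii) reduces to $V\vdash_*\rfn(\sat_n,n)$. Note that $V$ proves $B$. Let $\sat_n^+$ be given by Lemma \ref{lem:truth} for the language $L^+$. Arguing in $V$, call a formula valid if it satisfies $\sat_n^+$ under all assignments. By Tarski's conditions and Lemma \ref{lem:truth}(c), the logical axioms of length at most $n$ are valid and the two rules preserve validity.

Consider one of the schemes $\sigma(Y)$, a formula $\sigma(\psi)$ of length at most $n$, and an assignment $s$. Let $\theta(\vec a)$ say that $\sat_n^+(\psi,t)$ holds for an assignment $t$ which has the values $\vec a$ at $\vec v$ and agrees with $s$ elsewhere. This is a single formula of length polynomial in $n$, with parameters $\psi$ and $s$. So $\sigma(\theta)$ is provided by a single axiom of $V$. Substitution and coincidence show that $\sat_n^+(\psi[\vec u/\vec v],s')$ is equivalent to $\theta(s'(\vec u))$, whenever $s'$ differs from $s$ only at variables of $\sigma$. Applying Tarski's conditions to the finitely many subformulas of $\sigma$ we obtain $\sat_n^+(\sigma(\psi),s)$. Thus $\sigma(\psi)$ is valid. By induction up to $n$ on the number of added quantifiers, all axioms of $V$ with length at most $n$ are valid.

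Another induction up to $n$ shows that each line of a $V$-proof of length at most $n$ is valid. For $L$-sentences we may replace $\sat_n^+$ by $\sat_n$, due to Lemma \ref{lem:truth}(b).
\end{proof}

We come to the theory from the introduction.

\begin{definition}
Fix a relation $\prf$ and a new binary relation symbol $S$. Global reflection up to $x$ is the formula
\begin{equation*}
\gr(x):\equiv\tar(S,x)\land\rfn(S,x).
\end{equation*}
The theory of slow global reflection is $U^\diamond:=B+\slow(\gr)$.
\end{definition}

Note that $U^\diamond$ has finitely many axioms, in the language $L\cup\{S,J\}$.

\begin{theorem}\label{thm:main}
If $U$ has feasible reflection with respect to $\prf$ then $U^\diamond$ is polynomially equivalent to $U$.
\end{theorem}
\begin{proof}
Given a $U$-proof of $\varphi$, compute $p$ with $\prf(p,\varphi)$ and put $n:=|p|+|\varphi|$. Then we have $B\vdash_*\pr(n,\code\varphi)$, and (\ref{eq:instances}) gives $U^\diamond\vdash_*\gr(n)$. This yields $\forall_sS(\code\varphi,s)$, and $U^\diamond\vdash_*\varphi$ follows by Lemma \ref{lem:truth}(d).

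Conversely, consider a $U^\diamond$-proof of length $n$ of an $L$-sentence $\varphi$. We apply Theorem \ref{thm:elimination} with $L\cup\{S\}$ in the place of $L$. As $\gr(cn)$ implies $\forall_{x\leq cn}\gr(x)$ we get
\begin{equation*}
B\vdash_*\gr(cn)\rightarrow\varphi.
\end{equation*}
The symbol $S$ occurs neither in $B$ nor in $\varphi$. Substituting $\sat_{cn}$ for it we obtain
\begin{equation*}
B\vdash_*\tar(\sat_{cn},cn)\land\rfn(\sat_{cn},cn)\rightarrow\varphi.
\end{equation*}
Now Lemma \ref{lem:truth}(a) and Definition \ref{def:feasible}(ii) give $U\vdash_*\varphi$.
\end{proof}

Taking $V=U$ in Proposition \ref{prop:schematic} we arrive at claim (\ref{eq:main}):

\begin{corollary}\label{cor:main}
Every sequential schematic theory has a finitely axiomatized extension which is polynomially equivalent to it. In particular this holds for $\pa$, $\zf$ and $\zfc$.
\end{corollary}

One may ask whether $J$ could be avoided by using a guard such as $\feps(x)\!\downarrow$. This would even destroy conservativity:

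\begin{proposition}\label{prop:guard}
Assume that $U$ is consistent and that $\prf$ satisfies Definition~\ref{def:feasible}(i). If $g(x)$ is an $L$-formula with $U\vdash g(n)$ for all $n$, then $B+\forall_x(g(x)\rightarrow\gr(x))$ proves an $L$-sentence which is unprovable in $U$.
\end{proposition}
\begin{proof}
Take $\psi$ with $B\vdash\psi\leftrightarrow\neg\exists_x(g(x)\land\pr(x,\code\psi))$. In the given theory, $\neg\psi$ yields an $x\geq|\psi|$ with $\pr(x,\code\psi)$ and $\gr(x)$. By Lemma \ref{lem:truth}(d) this implies $\psi$. So the theory proves $\psi$. If $U$ did the same then it would prove $g(n)\land\pr(n,\code\psi)$ for some $n$, and hence $\neg\psi$.
\end{proof}

Vaught \cite{vaught67} has shown that any recursively axiomatized sequential theory can be axiomatized by a scheme. So schemes and additional predicates are equally expressive as long as proof length is ignored. We now show that they remain equally expressive when it is taken into account.

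\begin{theorem}\label{thm:characterization}
For a sequential theory $U$ with language $L$ the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Some finitely axiomatized theory in a language $L^+\supseteq L$ is polynomially equivalent to $U$.
\item The theory $U$ has feasible reflection with respect to some relation $\prf$.
\item Some schematic theory in the language $L$ is polynomially equivalent to $U$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:schematic} each of (a) and (c) implies (b), and by Theorem \ref{thm:main} statement (b) implies (a). To get from (b) to (c), let $V$ consist of $B$ and the scheme
\begin{equation}\label{eq:scheme}
\forall_x(\tar(Y,x)\rightarrow\rfn(Y,x)).
\end{equation}
The instance for $\sat_n$ gives $V\vdash_*\rfn(\sat_n,n)$. Thus $U$-proofs can be translated into $V$-proofs as in the first part of the proof of Theorem \ref{thm:main}.

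For the other direction we must prove each instance of (\ref{eq:scheme}) in $U$, in time polynomial in its length. Assume that the instance comes from the formula $\theta(\cdot,\cdot)$, with parameters $v_{i_1},\dots,v_{i_k}$. Take a fresh variable $v_{i_0}$ and put
\begin{equation*}
E(s):\equiv\textstyle\bigwedge_{l=0}^ks(i_l)=v_{i_l},\qquad\lambda:\equiv\exists_s(E(s)\land\neg\theta(v_{i_0},s)),\qquad r:=|\lambda|.
\end{equation*}
The number $r$ is polynomial in $|\theta|$. By Lemma \ref{lem:truth}(d), the assumption $\tar(\theta,r)$ implies $\theta(\code\lambda,s)\leftrightarrow\lambda$ for all $s$ with $E(s)$. Such assignments exist by $k+1$ applications of Definition \ref{def:sequential}(ii). For $v_{i_0}=\code\lambda$ we therefore get $\lambda\leftrightarrow\neg\lambda$. This shows
\begin{equation*}
B\vdash_*\forall_x(\tar(\theta,x)\rightarrow x<r),
\end{equation*}
in time polynomial in $r$. Now argue in $U$ and assume $\tar(\theta,x)$. As we have $x<r$, Lemma \ref{lem:truth}(a,b) shows that $\theta$ agrees with $\sat_r$ up to depth $x$. Thus $\rfn(\theta,x)$ follows from $\rfn(\sat_r,r)$, which is provided by (b).
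\end{proof}

The three conditions are not automatic. Let $\mathbf{TB}^-$ be the extension of $\pa$ by a new predicate $T$ and the axioms $T(\code\varphi)\leftrightarrow\varphi$ for all arithmetical sentences $\varphi$.

\begin{proposition}\label{prop:tb}
The theory $\mathbf{TB}^-$ does not satisfy the conditions of Theorem~\ref{thm:characterization}.
\end{proposition}
\begin{proof}
Condition (a) does not depend on the choice of $B$, so we may take $B\subseteq\pa$. Suppose that (b) holds. The $2^n$ biconditionals for the sentences $k=k$ with $k<2^n$ have length polynomial in $n$. By Definition \ref{def:feasible}(i) there is an $m$, polynomial in $n$, such that $\pr(m,\cdot)$ is true of all of them. So they all follow from $B+\rfn(\sat_m,m)$. For large $n$ one of them does not occur in the polynomial proof of $\rfn(\sat_m,m)$. It is then a consequence of the other axioms of $\mathbf{TB}^-$. But this is refuted by the standard model in which $T$ is wrong about the one sentence concerned and right about all others.
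\end{proof}

To conclude this section we let the clock release reflection at a faster rate. Let $f$ be the running time of a Turing machine that halts on all inputs, and assume that $f$ is non-decreasing with $f(n)\geq n$. We express $f(x)=z$ by saying that there is a halting computation with input $x$ and exactly $z$ steps.

\begin{theorem}\label{thm:spectrum}
Let $U$ be consistent, sequential and schematic. For any $f$ as above there are a finitely axiomatized conservative extension $U^f$ of $U$ and a constant $c$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item Proofs in $U$ can be translated into $U^f$ in polynomial time.
\item An $L$-sentence with a $U^f$-proof of length $n$ has a $U$-proof of length polynomial in $f(cn)$.
\item There are $L$-sentences $\delta_n$ with $U^f\vdash_*\delta_n$ such that any $U$-proof of $\delta_n$ is longer than $f(n)$.
\end{enumerate}
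\end{theorem}
\begin{proof}
Let $\prf$ be the usual proof predicate of $U$, and put
\begin{equation*}
\gamma(x):\equiv\gr(x)\land\forall_z(f(x)=z\rightarrow\gr(z)),\qquad U^f:=B+\slow(\gamma).
\end{equation*}
Claim (a) holds since $U^f$ proves the finitely many axioms of $U^\diamond$.

For (b), take $c$ from Theorem \ref{thm:elimination} and set $m:=f(cn)$. The theory $B$ proves that halting computations are unique. By exhibiting the computations for the inputs $0,\dots,cn$ we get a $B$-proof of $\gr(m)\rightarrow\forall_{x\leq cn}\gamma(x)$ with length polynomial in $m$. Combine this with Theorem \ref{thm:elimination}, substitute $\sat_m$ for $S$, and conclude by Lemma \ref{lem:truth}(a) and Proposition \ref{prop:schematic}. This also shows that $U^f$ is conservative.

For (c) we use the diagonal lemma with a parameter, to get sentences with
\begin{equation*}
B\vdash_*\delta_n\leftrightarrow\neg\exists_z(f(n)=z\land\pr(z,\code{\delta_n})).
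\end{equation*}
If $\delta_n$ had a $U$-proof of length at most $f(n)$ then $B$ would refute $\delta_n$, against the consistency of $U$. By (\ref{eq:instances}) we have $U^f\vdash_*\gamma(n)$. Arguing in $U^f$, the assumption $\neg\delta_n$ thus yields a $z\geq|\delta_n|$ with $\pr(z,\code{\delta_n})$ and $\gr(z)$. Lemma \ref{lem:truth}(d) then gives $\delta_n$. Hence we have $U^f\vdash_*\delta_n$.
\end{proof}

For example, a function $f$ between $2^n$ and $2^{O(n)}$ gives finitely axiomatized conservative extensions of $\pa$ and $\zf$ whose speed-up lies between $2^{n^\varepsilon}$ and $2^{O(n)}$, for some $\varepsilon>0$.

\section{A Slow Turing Jump}\label{sect:jump}

The theory $\pa^\diamond$ has no comprehension and no induction for its new symbols. We now show that speed-up can also be avoided by a subsystem of $\aca$ that contains $\rca$. The idea is to divide each Turing jump into a tower of smaller steps.

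In this section $L$ is the language of arithmetic and $B$ is a finite axiomatization of $\isigma_1$. The class $N$ contains all numbers, and assignments are finite sequences with default value $0$. It is well known that $\rca$ (see \cite{simpson09}) can be axiomatized by finitely many $\Pi^1_2$-sentences, and we fix such an axiomatization. For a set $Z$ we write $Z_u$ for its $u$-th column, $Z_{<u}$ for the result of emptying all columns from the $u$-th onwards, and $Z'$ for the Turing jump.

The construction of Kleene and Post \cite{kleene54} gives an arithmetical operator $K$ with
\begin{equation}\label{eq:kleene-post}
K(Z)\leq_TZ'\qquad\text{and}\qquad\forall_y\,K(Z)_y\not\leq_TZ\oplus K(Z)_{<y}.
\end{equation}
At stage $\langle y,e\rangle$ one asks $Z'$ whether some finite extension of the columns below $y$ makes the $e$-th functional converge at an argument where column $y$ is still undefined. If so, one takes the first such extension and diagonalizes. This argument is available in $\aca$. Now any model of $\pa$ with induction for a predicate $Z$ expands to a model of $\aca$. By compactness there is a finite conjunction $A(Z)$ of induction axioms in $L\cup\{Z\}$ which implies the following over $B$: statement (\ref{eq:kleene-post}) holds, the sets computable from $Z'$ include $Z$ and are closed under join and relative computability, and for each $Y\leq_TZ'$ the $Y$-computable sets satisfy $\rca$.

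Recall the operator $\Phi$ from Section \ref{sect:cut}, and identify binary relations with sets. Define $\Theta(u,Z):=\Phi(X)\oplus Z'$, where $X$ is the left summand of $Z_{u-1}$ for $u>0$ and is empty for $u=0$. We put
\begin{align*}
\hier(V,x)&:\equiv\forall_{u<x}\,V_u=\Theta(u,V_{<u}),\\
\ell(y)&:=\max\{x\,|\,2_x\leq y\},\\
D_y(V)&:=V_{<\ell(y)}\oplus K(V_{<\ell(y)})_{<y}.
\end{align*}
A hierarchy thus records partial satisfaction relations together with iterated jumps.

\begin{definition}
The slow jump principle is the $\Pi^1_2$-sentence
\begin{equation*}
\sj:\equiv\forall_y(\lev(y)\rightarrow\lev(y+1)),
\end{equation*}
where $\lev(y):\equiv\exists_{V,Y}(\hier(V,\ell(y))\land Y=D_y(V))$.
\end{definition}

In view of $\ell(y+1)\leq\ell(y)+1$, the step from $\lev(y)$ to $\lev(y+1)$ adds at most one column to $V$ and then forms a set that is arithmetical in the result. So $\aca$ proves $\sj$, which gives (\ref{eq:second-order}). One of the two translations is straightforward:

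\begin{lemma}\label{lem:sj-proves-pa}
Proofs in $\pa$ can be translated into $\rca+\sj$ in polynomial time.
\end{lemma}
\begin{proof}
It suffices to derive the induction axiom for a formula $\psi$ of length at most $n$. The empty set witnesses $\lev(0)$. Substituting $\lev$ for $J$ in Lemma \ref{lem:tower} we get
\begin{equation*}
\rca+\sj\vdash_*\exists_V\hier(V,n+1).
\end{equation*}
As in the proof of Lemma \ref{lem:truth}(a), induction up to $n$ shows that the left summand $X$ of $V_n$ satisfies $\tar(X,n)$. By Lemma \ref{lem:truth}(d) the formula $\psi$ is equivalent to $X(\code\psi,s)$, where $s$ is computable from the induction variable and the parameters. Induction for the latter formula is available in $\rca$.
\end{proof}

For the other translation we reduce $\sj$ to a principle of the form considered in Section \ref{sect:cut}. With a new unary relation symbol $W$, put
\begin{equation*}
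\gamma(x):\equiv\hier(W,x)\land A(W_{<x}).
\end{equation*}

\begin{lemma}\label{lem:interpretation}
There is an interpretation of $\rca+\sj$ in $B+\slow(\gamma)$ which leaves all $L$-formulas unchanged.
\end{lemma}
\begin{proof}
Work in $B+\slow(\gamma)$. As sets we take those which are computable from $D_z(W)$ for some $z$ with $J(z)$. They are represented by pairs of such a $z$ and an index. Note that $J(z)$ provides $\gamma(x)$ for all $x\leq\ell(z)$.

We first compare the sets $D_y$. Assume $\hier(V,\ell(z))$ and $y\leq z$, and assume that $Z:=V_{<\ell(y)}$ satisfies $A(Z)$. Provided that the $D_z(V)$-computable sets satisfy $\rca$, we have
\begin{equation}\label{eq:compare}
Z\oplus K(Z)_{<w}\leq_TD_z(V)\qquad\text{for all $w\leq z$}.
\end{equation}
This is immediate if $\ell(y)=\ell(z)$. Otherwise $Z'$ is a summand of the column $V_{\ell(y)}$, which is part of $D_z(V)$, and we can use $K(Z)\leq_TZ'$.

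For $V=W$ and $J(z)$ all these assumptions hold. Taking $w=y$ we learn
\begin{equation}\label{eq:chain}
D_y(W)\leq_TD_z(W)\qquad\text{whenever $y\leq z$ and $J(z)$}.
\end{equation}
So our sets form the union of a chain of models of $\rca$, and the $\Pi^1_2$-axioms of $\rca$ hold in the union. If we have $J(z)$ then we have $J(z+1)$, and (\ref{eq:compare}) shows that $D_{z+1}(W)$ computes the $z$-th column of $K(W_{<\ell(z)})$. By (\ref{eq:kleene-post}) this gives
\begin{equation}\label{eq:strict}
D_{z+1}(W)\not\leq_TD_z(W)\qquad\text{whenever $J(z)$}.
\end{equation}

To verify $\sj$, assume that $\lev(y)$ is witnessed by sets $V$ and $D_y(V)$ of the interpretation. Pick $z$ with $J(z)$ and $D_y(V)\leq_TD_z(W)$. We claim that $y\leq z$. If not, consider $x:=\ell(z+1)\leq\ell(y)$. Both $V_{<x}$ and $W_{<x}$ are sets of the interpretation and satisfy $\hier(\cdot,x)$. They are equal, since $\Sigma^0_1$-induction would otherwise give a least column where they differ. In particular we have $A(V_{<x})$. Using (\ref{eq:compare}) we get
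\begin{equation*}
D_{z+1}(W)=D_{z+1}(V)\leq_TD_y(V)\leq_TD_z(W),
\end{equation*}
which contradicts (\ref{eq:strict}). So we do have $y+1\leq z+1$. By $J(z+1)$ and (\ref{eq:chain}) the set $D_{y+1}(W)$ belongs to the interpretation, and so does its summand $W_{<\ell(y+1)}$. These two sets witness $\lev(y+1)$.
\end{proof}

It remains to apply the elimination theorem once more.

\begin{theorem}
The finitely axiomatized subsystem $\rca+\sj$ of $\aca$ is polynomially equivalent to $\pa$.
\end{theorem}
\begin{proof}
One direction is Lemma \ref{lem:sj-proves-pa}. For the other, consider a proof of an $L$-sentence $\varphi$ in $\rca+\sj$. As there are only finitely many axioms, Lemma \ref{lem:interpretation} translates it into a proof of $\varphi$ in $B+\slow(\gamma)$ in polynomial time. Let $n$ be the length of that proof. Theorem \ref{thm:elimination}, for the language $L\cup\{W\}$, yields
\begin{equation}\label{eq:last}
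B\vdash_*\forall_{x\leq cn}\gamma(x)\rightarrow\varphi.
\end{equation}
By Lemma \ref{lem:iterate} there are $L$-formulas $W^k$ such that $W^0$ is empty and the $u$-th column of $W^{k+1}$ is $\Theta(u,W^k_{<u})$, for all $u$. If $\hier(W^k,k)$ holds then $W^{k+1}_{<k}$ equals $W^k_{<k}$, and $\hier(W^{k+1},k+1)$ follows. Repeating this fixed argument we obtain
\begin{equation*}
B\vdash_*\forall_{x\leq cn}\hier(W^{cn},x).
\end{equation*}
The statement $\forall_xA(W^{cn}_{<x})$ follows from a fixed number of induction axioms of $\pa$, whose length is polynomial in $n$. Substituting $W^{cn}$ for $W$ in (\ref{eq:last}) we can conclude $\pa\vdash_*\varphi$.
\end{proof}

\end{document}
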